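\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\de}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Xr}{X_{\mathrm{ref}}}

\title{\bfseries The complete trans-series for the rapidity density and the hole spectrum in the Lieb--Liniger model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the complete weak coupling trans-series for the rapidity density of the Lieb--Liniger ground state, at every point of the Fermi sea. We prove that its Borel integrals and its sum over non-perturbative sectors converge to the exact solution for every positive coupling. The recently proposed trans-series for the conserved charges and for the circular plate capacitor follow, with no integration constants left to fix. The density also contains a family of rapidity dependent exponentials, which are absent from the charges and dominate their corrections. These control the spectrum of holes. For a dark soliton moving at a fraction $u_0$ of the sound velocity the leading scale is $\exp(-4\pi(1-|u_0|)/\sqrt\gamma)$, compared with $\exp(-8\pi/\sqrt\gamma)$ for the ground state. We prove the corresponding large order behaviour of the soliton energy.
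\end{abstract}

\tableofcontents

\section{Introduction}

Integrable models in one space dimension are among the few interacting systems in which a divergent perturbative expansion can be confronted with an exact answer. The Lieb--Liniger gas of bosons with contact repulsion \cite{LL} is the standard example. Its ground state and its elementary excitations \cite{Lieb} are described by a linear integral equation on a finite interval, which also governs the circular plate capacitor \cite{Love}. A recent review is \cite{Rist}.

The central object is the rapidity density. Its moments are the conserved charges, but other observables depend on a chosen rapidity. The main examples are Lieb's hole (type II) excitations, which turn into the dark solitons of the Gross--Pitaevskii equation at weak coupling \cite{KMF,IT}.

Weak coupling is a singular limit of the integral equation, and for a long time only the first few terms were known \cite{Hutson,Popov,TW}. Volin's method \cite{Volin} made the full perturbative series accessible \cite{MR,RR}. Exponentially small corrections were then extracted from the Wiener--Hopf method \cite{MMR,BBHV} and organized in terms of a perturbative basis \cite{BBV1,BBV2}. On this foundation Bajnok, Balog, Miravitllas, le Plat and Vona \cite{BBMPV} obtained the trans-series of all the moments. Their construction assumes that the expansions in a running coupling contain no logarithms, and it takes one integration constant per moment from Volin's method. Its agreement with the exact solution is tested numerically. The convergence of the sum over sectors has also been studied numerically \cite{MMR2,BBV2}. To our knowledge, these non-perturbative results all concern integrated quantities or boundary values.

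Our aim is to obtain the trans-series of the density itself, and to prove it. The result is equation \eqref{eq:main}. Besides the powers of $e^{-4b}$ known from the moments, where $b$ is the Fermi rapidity, it contains the exponentials $e^{-2n(b\mp\theta)}$. It converges for every $b>0$ and every rapidity $|\theta|<b$, so no separate expansion near the edge is needed. It yields the trans-series of \cite{BBMPV} at all couplings, and the large order behaviour \eqref{eq:largeE} of the hole energy.

We take the tilted Wiener--Hopf contour from \cite{MMR}, the running coupling from \cite{BBHV}, and the idea of a perturbative basis from \cite{BBV1}. The additional ingredients are the pointwise formula \eqref{eq:density} and the estimates. The most important estimate is that the basis, weighted with the Stokes constants, forms a contraction.

In Section \ref{sec:model} we introduce the observables. In Section \ref{sec:WH} we construct the trans-series and state the main result. We prove it in Section \ref{sec:proof}, leaving the technical estimates to Appendix \ref{app}. Section \ref{sec:charges} deals with the conserved charges and the capacitor, and Section \ref{sec:holes} with the holes. We conclude in Section \ref{sec:concl}.

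\section{Ground state and holes in the Lieb--Liniger model}\label{sec:model}

We consider the Hamiltonian $-\sum_i\partial_i^2+2c\sum_{i<i'}\delta(x_i-x_{i'})$ with $c>0$, in the thermodynamic limit at particle density $\rho$. We measure rapidities in units of $c/\pi$ and study, for $j=0,1,2,\dots$,
\begin{equation}\label{eq:LL}
\chi_j(\theta)-\int_{-b}^{b}K(\theta-\theta')\chi_j(\theta')\,\de\theta'=\theta^{2j},\qquad K(\theta)=\frac1{\theta^2+\pi^2},\qquad|\theta|\le b .
\end{equation}
The integral operator has sup norm smaller than one. The solution is therefore unique, even and smooth, and the rapidity density $\chi_0$ is positive. Its moments and the physical coupling $g$ are normalized as in \cite{BBMPV}:
\begin{equation}
\phi_\ell=\frac{2}{\pi^{2\ell+1}}\int_{-b}^b\theta^{2\ell}\chi_0(\theta)\,\de\theta,\qquad\phi_0=\frac1{\pi g^2},\qquad\gamma=\frac c\rho=4\pi^2g^2 .
\end{equation}
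The dressed energy is $\varepsilon=\chi_1-\mu\chi_0$, with $\mu=\chi_1(b)/\chi_0(b)$. A hole at rapidity $\theta$ has energy and momentum \cite{Lieb,KBI}
\begin{equation}\label{eq:hole}
E=\frac83\sqrt\gamma\,\rho^2\,\cE,\qquad\cE=-3\pi g^3\varepsilon(\theta),\qquad\frac p\rho=\pi-4\pi g^2\int_0^\theta\chi_0(\theta')\,\de\theta' .
\end{equation}

\paragraph{Running coupling.} We define $v$, a scaled rapidity $u$ and the non-perturbative parameter $q$ by
\begin{equation}\label{eq:v}
2b=\frac1v+\ln\frac v{8e},\qquad u=2v\theta,\qquad q=e^{-4b}=\Big(\frac{8e}v\Big)^2e^{-2/v}.
\end{equation}
We use the branch on which $v\to0$ as $b\to\infty$. Then $b>0$ implies $v<1/4$, and $|\theta|<b$ implies $|u|<1$. All expansions in $v$ are taken at fixed $u$.

\paragraph{Borel sums.} The Borel sum of $v^a\sum_kF_kv^k$ in the direction $\varphi$ is
\begin{equation}\label{eq:borel}
v^{a-1}\int_0^{e^{i\varphi}\infty}e^{-s/v}\sum_{k\ge0}\frac{F_k}{k!}s^k\,\de s .
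\end{equation}
We use the Nevanlinna--Sokal theorem \cite{Sokal}. Suppose that $F$ is holomorphic in a disc $\re(e^{i\varphi}/v)>z_*>0$, and that there, for all $N$,
\begin{equation}\label{eq:gevrey}
\Big|F(v)-\sum_{k<N}F_kv^k\Big|\le C^{N+1}N!\,|v|^N .
\end{equation}
Then \eqref{eq:borel} with $a=0$ converges in the whole disc and equals $F$. Here and below $C$ denotes a constant that may change from line to line.

\section{Wiener--Hopf solution}\label{sec:WH}

The Wiener--Hopf factor of the problem is
\begin{equation}\label{eq:G}
G(\kappa)=\frac{\Gamma(1+\frac\kappa2)}{\sqrt{\pi\kappa}}\Big(\frac\kappa{2e}\Big)^{-\kappa/2},\qquad
G(\kappa)G(\kappa e^{\mp i\pi})=\frac1{1-e^{\pm i\pi\kappa}}=\frac12\pm\frac i2\cot\frac{\pi\kappa}2 .
\end{equation}
In particular $|G(i\omega)|^{-2}=1-e^{-\pi|\omega|}$ is the symbol of $1-K$. For $\re\kappa\ge0$ we have $G=1+O(1/\kappa)$ at infinity, so $|G|\ge1$ there by the maximum principle. We also need
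\begin{equation}\label{eq:w}
w(t)=\frac{\cot\frac{\pi t}2}{2G(t)^2}=\cos\frac{\pi t}2\;\frac{\Gamma(1-\frac t2)}{\Gamma(1+\frac t2)}\Big(\frac t{2e}\Big)^{t},\qquad m(t)=e^{-2bt}w(t).
\end{equation}
The function $w$ has poles at $t=2n$, $n\ge1$, with residues
\begin{equation}\label{eq:sn}
s_n=\frac1{\pi G(2n)^2}=\frac{2}{(n-1)!\,n!}\Big(\frac ne\Big)^{2n}\le\frac1\pi .
\end{equation}
The Stokes constants of \cite{BBMPV} are $S_n=is_n$. For the ray $R_\psi=e^{i\psi}\mathbb R_+$ we write
\begin{equation}
(\cC_\psi f)(\kappa)=\frac1\pi\int_{R_\psi}\frac{f(t)\,\de t}{t+\kappa},
\end{equation}
and we drop the index when the ray is clear.

Integrals that diverge at $t=0$ are understood as Hadamard finite parts. The divergent terms of our integrands are always of the form $t^{-k-1/2}\ln^it$ or $t^{-2k}$. As the power $t^{-1}$ never occurs, small arcs around the origin do not contribute, and contours can be rotated and rescaled as usual.

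\subsection{The equation on a tilted ray}

Fix $j$ and $b>0$. Extend $\chi=\chi_j$ by zero, and put $U=\chi-K*\chi$ on the real line. This function is even, equals $\theta^{2j}$ on $[-b,b]$ and is $O(\theta^{-2})$ at infinity. Its integral vanishes because $\int K=1$. For $\re\kappa\ge0$ define
\begin{equation}
W(\kappa)=\int_0^\infty e^{-\kappa\theta}U(\theta)\,\de\theta-h(\kappa),\qquad h(\kappa)=\frac{(2j)!}{\kappa^{2j+1}},\qquad X(\kappa)=G(\kappa)e^{b\kappa}W(\kappa).
\end{equation}
Thus $W$ is the Laplace transform of $U-\theta^{2j}$, which vanishes on $[0,b]$ and jumps to $-\chi(b)$ at $b$. Integration by parts gives the first of the following estimates, and $\int_0^\infty U=0$ gives the second:
\begin{equation}\label{eq:Xasy}
X=-\frac{\chi(b)}\kappa+O(\kappa^{-2})\quad(\kappa\to\infty),\qquad X=\Xr+O(\kappa^{1/2}\ln\kappa)\quad(\kappa\to0),
\end{equation}
where $\Xr=-Ge^{b\kappa}h$.

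Let $\hat\chi(\kappa)=\int e^{\kappa\theta}\chi(\theta)\de\theta$. Since $h$ is odd, the transform of $U$ on the imaginary axis is $W(\kappa)+W(-\kappa)$. Hence on that axis
\begin{equation}\label{eq:chihat}
\hat\chi(\kappa)=G(\kappa)G(-\kappa)\big[W(\kappa)+W(-\kappa)\big].
\end{equation}
By \eqref{eq:G} this can be written, for $\pm\im t>0$, as
\begin{equation}
\frac{e^{-bt}\hat\chi(t)}{G(t)}=X(-t)+\frac{e^{-2bt}X(t)}{2G(t)^2}\pm i\,m(t)X(t).
\end{equation}
We integrate upwards along the imaginary axis against $\de t/(2\pi i(t+\kappa))$, with $\re\kappa>0$. The left side and the second term on the right give zero, by closing the contour to the right. The first term on the right gives $X(\kappa)$, by closing to the left. So $X+\frac12(\cC_{\pi/2}+\cC_{-\pi/2})(mX)=0$. Now we rotate both rays to $R_{\pi/3}$, using arcs $|t|=2n+1$. The lower ray crosses the poles of $w$, and we obtain
\begin{equation}\label{eq:exact}
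X+\cC_{\pi/3}(mX)=-\sum_{n\ge1}\frac{S_nq^nX(2n)}{\kappa+2n}.
\end{equation}

The density can be recovered in the same way. For $|\theta|<b$ we insert \eqref{eq:chihat} and \eqref{eq:G} into the inversion formula $\chi(\theta)=\frac1{2\pi i}\int_{i\mathbb R}\cosh(\kappa\theta)\hat\chi(\kappa)\de\kappa$. The term $\frac12$ in \eqref{eq:G} gives $\frac12U(\theta)$, so
\begin{equation}
\chi(\theta)=\frac12\theta^{2j}+\frac1{2\pi}\Big(\int_{R_{\pi/2}}+\int_{R_{-\pi/2}}\Big)\cot\frac{\pi t}2\,\cosh(t\theta)\,W(t)\,\de t .
\end{equation}
We have $\cosh(t\theta)W(t)=O(|t|^{-1}e^{-(b-|\theta|)\re t})$, so Jordan's lemma allows the same rotation. The result is
\begin{equation}\label{eq:density}
\chi(\theta)=\frac12\theta^{2j}+\cD[X](\theta)+\frac{2i}\pi\sum_{n\ge1}\frac{X(2n)}{G(2n)}\,e^{-2nb}\cosh2n\theta ,
\end{equation}
where, with $\psi=\pi/3$,
\begin{equation}\label{eq:D}
\cD[X](\theta)=\frac1\pi\int_{R_\psi}\cot\frac{\pi t}2\,\cosh(t\theta)\,\frac{e^{-bt}X(t)}{G(t)}\,\de t .
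\end{equation}
The last term in \eqref{eq:density} is the source of the new exponentials.

\subsection{The perturbative basis}\label{sec:basis}

Let $P$ be the singular part of $\Xr$ at the origin, that is, the finite sum of its terms $t^{-k-1/2}\ln^it$ with $k\ge0$. Let $L_\delta=L^2(R_\psi,|t|^{-2\delta}|\de t|)$, with $\delta>0$ small. The basis is built from the solutions of
\begin{equation}\label{eq:basis}
X^++\cC(mX^+)=0,\quad X^+\in P+L_\delta,\qquad\qquad Z_k+\cC(mZ_k)=\frac1{t+2k},\quad Z_k\in L_\delta .
\end{equation}

We allow complex $b$. We call $\psi\in(0,2\pi)$ \emph{admissible} if, in a small sector around $R_\psi$, the function $m$ decays exponentially and $\inf\re m>-1$. Whenever $Z_k$ or a value at $\kappa=2n$ is involved, we also require $\psi<\pi$. In Appendix \ref{app:exist} we prove the following.
\begin{itemize}
\item[(a)] If $\pi/6<\psi<\pi/2$ and $\re(be^{i\psi})>0$, then $\psi$ is admissible. In particular $\psi=\pi/3$ is admissible for all $b>0$.
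\item[(b)] For admissible $\psi$ and all small $\delta$, the operator $1+\cC m$ is invertible on $L_\delta$, and \eqref{eq:basis} has unique solutions. They depend holomorphically on $b$ and do not change under rotation through admissible rays.
\item[(c)] The solutions continue to $|\arg\kappa-\psi|\le\pi$, apart from the explicit pole of $Z_k$. They are $O(1/\kappa)$ at infinity. At the origin $X^+-P$ and $Z_k$ are $O(|\kappa|^{\delta-1/2})$.
\item[(d)] For $F=X^+$ or $F=Z_k$, the combination
\begin{equation}\label{eq:T}
\cT[F](\kappa)=e^{b\kappa}G(\kappa)F(\kappa e^{-i\pi})+e^{-b\kappa}G(\kappa e^{-i\pi})F(\kappa)
\end{equation}
extends to an even holomorphic function in $|\kappa|<2$.
\end{itemize}
We also set $\cB[F]=-\lim_{\kappa\to\infty}\kappa F(\kappa)$. For the exact solution, \eqref{eq:Xasy} and \eqref{eq:chihat} say that $\cB[X]=\chi(b)$ and $\cT[X]=\hat\chi$.

\subsection{Exponential corrections to the density}

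For $b>0$ and $\psi=\pi/3$ we define the sectors by the finite recursion
\begin{equation}\label{eq:rec}
X^{(0)}=X^+,\qquad X^{(N)}=-\sum_{k=1}^NS_k\,X^{(N-k)}(2k)\,Z_k .
\end{equation}

\paragraph{Main result.} \emph{For all integers $j,\ell\ge0$, every $b>0$ and every $|\theta|<b$,}
\begin{equation}\label{eq:main}
\boxed{\;\chi_j(\theta)=\frac12\theta^{2j}+\sum_{N\ge0}e^{-4Nb}\bigg\{\cD[X^{(N)}](\theta)+\frac{2i}\pi\sum_{n\ge1}\frac{X^{(N)}(2n)}{G(2n)}\,e^{-2nb}\cosh2n\theta\bigg\}\;}
\end{equation}
\emph{and}
\begin{equation}\label{eq:main2}
\chi_j(b)=\sum_{N\ge0}e^{-4Nb}\,\cB[X^{(N)}],\qquad\int_{-b}^b\theta^{2\ell}\chi_j\,\de\theta=\sum_{N\ge0}e^{-4Nb}\,\partial_\kappa^{2\ell}\cT[X^{(N)}](0).
\end{equation}
\emph{These are Borel summed trans-series in the following sense.}
\begin{itemize}
\item[(i)] \emph{At fixed $u$, each of $\cD[X^{(N)}]$, $X^{(N)}(2n)$, $\cB[X^{(N)}]$ and $\partial_\kappa^{2\ell}\cT[X^{(N)}](0)$ has an asymptotic expansion which is a power of $\sqrt v$ times a power series in $v$. The series is Borel summable in all directions $0<\varphi<\pi$.}
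\item[(ii)] \emph{For every $b>0$ and $|\theta|<b$, its Borel integral along $\varphi=\pi/3$ converges and equals that quantity.}
\item[(iii)] \emph{All the sums converge absolutely. The $N$-th term is at most $C(N+1)^2e^{-4Nb}$, with $C$ independent of $N$.}
\end{itemize}

The same holds for the primitive $\int_0^\theta\chi_j$. In the proof one only replaces $\cosh t\theta$ by $t^{-1}\sinh t\theta$.

\section{Resummation of the trans-series}\label{sec:proof}

\subsection{Borel summability}\label{sec:borel}

Put $t=vx$, with $x\in R_\xi$ and $|\xi|<\pi/2$, so that $\psi=\xi+\arg v$. By \eqref{eq:v} all logarithms of $v$ cancel in
\begin{equation}\label{eq:eta}
\eta=\frac{e^{-bt}}{\sqrt{\pi t}\,G(t)}=\frac{e^{-x/2}(4x)^{vx/2}}{\Gamma(1+\frac{vx}2)} .
\end{equation}
With $\tau=\frac{\pi t}2\cot\frac{\pi t}2$, the ingredients of the problem become
\begin{equation}\label{eq:scaled}
m=\tau\eta^2,\qquad\Xr=-\frac{(2j)!}{\sqrt\pi\,(vx)^{2j+3/2}\,\eta},\qquad
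\cD[F]=\frac{2\sqrt v}{\pi^{3/2}}\int_{R_\xi}\frac{\tau\eta}{\sqrt x}\cosh\frac{ux}2\,F(vx)\,\de x .
\end{equation}
The operator $\cC$ is scale invariant. So \eqref{eq:basis} can be solved order by order in $v$. Each order requires only the inverse of the fixed operator $1+\cC e^{-x}$, and no free constant appears.

The scalar elements of the basis carry the following prefactors.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
&F(2n),\ \cB[F]&\cD[F]&\partial_\kappa^{2\ell}\cT[F](0)\\ \hline
F=X^+&v^{-2j-1/2}&v^{-2j-1}&v^{-2j-2\ell-2}\\
F=Z_k&1&v^{1/2}&v^{-2\ell-1/2}
\end{array}
\end{equation}
In Appendix \ref{app:gevrey} we show that, after removing the prefactor, each element satisfies \eqref{eq:gevrey} for small $v$ on closed subsectors of $-\pi/2<\arg v<3\pi/2$. In Appendix \ref{app:disc} we show more. For any given $b>0$ and $|\theta|<b$, the estimate extends to a disc $\re(e^{i\pi/3}/v)>z_*$ that contains the corresponding value of $v$. This disc is the same for all elements.

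By \eqref{eq:rec} each coefficient in \eqref{eq:main} and \eqref{eq:main2} is a polynomial in these elements, and \eqref{eq:gevrey} is stable under sums and products. The Nevanlinna--Sokal theorem now gives (i) and (ii).

\subsection{Convergence at every coupling}\label{sec:conv}

Let $b>0$ and $\psi=\pi/3$. The key estimate is
\begin{equation}\label{eq:contraction}
\|\mathsf M\|_{\ell^2\to\ell^2}\le1,\qquad\mathsf M_{nk}=\sqrt{s_ns_k}\;Z_k(2n).
\end{equation}

\paragraph{Proof of the estimate.} We work in the Hardy space of the right half-plane, with $\langle f_1,f_2\rangle=\frac1{2\pi}\int\overline{f_1(i\omega)}f_2(i\omega)\de\omega$. Then $\langle(\kappa+t)^{-1},f\rangle=f(\bar t)$ for $\re t>0$. For a finite sequence $a$ let
\begin{equation}
F_a=\sum_k\frac{a_k\sqrt{s_k}}{\kappa+2k},\qquad Z=\sum_ka_k\sqrt{s_k}\,Z_k .
\end{equation}
Hilbert's inequality \cite{HLP} states that the matrix $1/(n+k)$, $n,k\ge1$, has norm $\pi$. Together with \eqref{eq:sn} it gives
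\begin{equation}\label{eq:hilbert}
\|F_a\|^2=\sum_{n,k}\frac{\bar a_na_k\sqrt{s_ns_k}}{2n+2k}\le\frac12\|a\|^2 .
\end{equation}

By property (c), $Z$ belongs to the Hardy space and $|t|^{-1/2}mZ$ is integrable on the ray. We may therefore pair $Z+\cC(mZ)=F_a$ with $Z$ and exchange the integrals:
\begin{equation}
\langle Z,F_a\rangle=\|Z\|^2+\frac1\pi\int_{R_{\pi/3}}\frac{e^{-2bt}}{G(t)^2}\Big[\frac1{\pi t}+\Lambda(t)\Big]Z(t)\overline{Z(\bar t)}\,\de t,\qquad\Lambda(t)=\frac12\cot\frac{\pi t}2-\frac1{\pi t}.
\end{equation}
In the term with $1/(\pi t)$ we rotate the ray to the positive real axis, where the integrand is non-negative. In the other term we rotate it to the positive imaginary axis. There $|e^{-2bt}G^{-2}|\le1$ and
\begin{equation}
|\Lambda(i\omega)|=\frac12\Big(\coth\frac{\pi\omega}2-\frac2{\pi\omega}\Big)\le\frac12 .
\end{equation}
So this term is bounded in modulus by $\frac1{2\pi}\int_0^\infty|Z(i\omega)Z(-i\omega)|\de\omega\le\frac12\|Z\|^2$.

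It follows that $\re\langle Z,F_a\rangle\ge\frac12\|Z\|^2$, and hence $\|Z\|\le2\|F_a\|$. For a second finite sequence $a'$, \eqref{eq:hilbert} then gives
\begin{equation}
|\langle a',\mathsf Ma\rangle_{\ell^2}|=|\langle F_{a'},Z\rangle|\le2\|F_{a'}\|\,\|F_a\|\le\|a'\|\,\|a\| ,
\end{equation}
which is \eqref{eq:contraction}.

\paragraph{Summing the sectors.} The functions $1/(t+2k)$ are bounded in $L_\delta$ uniformly in $k$, and so are the $Z_k$. By their integral representations, $\cD[Z_k]$, $\cB[Z_k]$ and $\partial^{2\ell}_\kappa\cT[Z_k](0)$ are also bounded in $k$. The exact $X$ lies in $P+L_\delta$ by \eqref{eq:Xasy}. Thus \eqref{eq:exact} and the uniqueness in (b) give
\begin{equation}\label{eq:Xsum}
X=X^+-\sum_{k\ge1}S_kq^kX(2k)\,Z_k ,
\end{equation}
first on the ray and then by analytic continuation.

The vectors $y_n=\sqrt{s_n}X(2n)$ and $y_n^{(0)}=\sqrt{s_n}X^+(2n)$ are $O(1/n)$, so they lie in $\ell^2$. Evaluating \eqref{eq:Xsum} at $\kappa=2n$ we find
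\begin{equation}
(1+i\,\mathsf M\,\mathsf Q_q)\,y=y^{(0)},\qquad\mathsf Q_\lambda=\operatorname{diag}(\lambda,\lambda^2,\lambda^3,\dots).
\end{equation}
By \eqref{eq:contraction}, the function $(1+i\mathsf M\mathsf Q_\lambda)^{-1}y^{(0)}$ is holomorphic for $|\lambda|<1$, with norm at most $\|y^{(0)}\|/(1-|\lambda|)$. Comparison with \eqref{eq:rec} shows that its Taylor coefficients are $y_n^{(N)}=\sqrt{s_n}X^{(N)}(2n)$. Cauchy's estimate on $|\lambda|=N/(N+1)$ gives
\begin{equation}\label{eq:yN}
\|y^{(N)}\|\le e\,(N+1)\,\|y^{(0)}\| .
\end{equation}

Since $q<1$ for every $b>0$, we conclude that $y=\sum_Nq^Ny^{(N)}$, and then by \eqref{eq:Xsum} that $X=\sum_Nq^NX^{(N)}$. By \eqref{eq:rec} and \eqref{eq:yN}, the three functionals of $X^{(N)}$ are $O((N+1)^2)$. The sum over $n$ in \eqref{eq:main} is bounded by $\frac2{\sqrt\pi}\sum_n|y_n^{(N)}|e^{-2n(b-|\theta|)}=O(N+1)$. Substituting into \eqref{eq:density}, $\cB[X]=\chi(b)$ and $\cT[X]=\hat\chi$ proves \eqref{eq:main}, \eqref{eq:main2} and (iii). This completes the proof of the main result.

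\section{Conserved charges and the circular plate capacitor}\label{sec:charges}

For $j=0$ the basis of \cite{BBMPV} corresponds to ours through
\begin{equation}
\begin{aligned}
A_{0,-2n}&=X^+(2n),&A_{-2k,-2n}&=-Z_k(2n),\\
A_{0;\ell}&=\tfrac12\partial_\kappa^{2\ell}\cT[X^+](0),\qquad&A_{-2k;\ell}&=-\tfrac12\partial_\kappa^{2\ell}\cT[Z_k](0).
\end{aligned}
\end{equation}
In this notation the second formula in \eqref{eq:main2} reads
\begin{equation}
\phi_\ell=\frac4{\pi^{2\ell+1}}\Big[A_{0;\ell}+\sum_kA_{0,-2k}S_kq^kA_{-2k;\ell}+\sum_{k,n}A_{0,-2k}S_kq^kA_{-2k,-2n}S_nq^nA_{-2n;\ell}+\dots\Big],
\end{equation}
which is the trans-series proposed there. Property (d) gives the existence of the limit that defines $A_{\alpha;\ell}$, and \eqref{eq:table} gives the form of the expansions assumed in that work. All coefficients are fixed by \eqref{eq:basis}, without input from Volin's method. Ordered in powers of $q$, the resummed series converges to $\phi_\ell$ at every coupling.

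Two coaxial discs of radius $r$ at distance $d$ have capacitance $\epsilon_0d\,\phi_0$, with $b=\pi r/d$ \cite{Love}. Their small separation trans-series in $v$ therefore converges to the capacitance at every separation.

\section{The hole spectrum in the physical coupling \texorpdfstring{$g$}{g}}\label{sec:holes}

By \eqref{eq:hole}, the energy and momentum of a hole are obtained algebraically from the convergent trans-series for $\chi_0$, $\chi_1$, their boundary values, $\phi_0$ and $\int_0^\theta\chi_0$. We now extract the leading non-perturbative effect. A superscript $+$ denotes the resummed perturbative part. Thus $\chi_j^+=\frac12\theta^{2j}+\cD[X_j^+]$, $\mu^+=\cB[X_1^+]/\cB[X_0^+]$ and $X_\varepsilon^+=X_1^+-\mu^+X_0^+$. The sign $\simeq$ means equality up to a factor $1+O(v)$.

\subsection{The leading exponential correction}

At $v=0$ we have $m=e^{-x}$. For $\nu=1,2$ let $\mathsf X_\nu=x^{1/2-\nu}e^{x/2}K_\nu(x/2)$, where $K_\nu$ is the modified Bessel function. Its continuation formula gives
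\begin{equation}
\mathsf X_\nu(xe^{i\pi})-\mathsf X_\nu(xe^{-i\pi})=2ie^{-x}\mathsf X_\nu(x),
\end{equation}
and $\mathsf X_\nu\sim\sqrt\pi\,x^{-\nu}$ at infinity for $|\arg x|\le\pi$. By Cauchy's formula $\mathsf X_\nu+\cC(e^{-x}\mathsf X_\nu)=0$.

The singular parts of $\mathsf X_1$ and $\mathsf X_2$ are those of $2x^{-3/2}e^{x/2}$ and $(8x^{-7/2}-\frac12x^{-3/2})e^{x/2}$. Comparing with \eqref{eq:scaled}, and noting that $\mathsf X_2$ has no $1/x$ term at infinity, we find to leading order in $v$
\begin{equation}
X_0^+=-\frac{\mathsf X_1}{2\sqrt\pi\,v^{3/2}},\qquad\mu^+=\frac1{8v^2},\qquad X_\varepsilon^+=-\frac{\mathsf X_2}{4\sqrt\pi\,v^{7/2}} .
\end{equation}
The finite part integral $\int_0^\infty y^{-\nu}K_\nu(y)\cosh(uy)\de y=2^{-\nu-1}\sqrt\pi\,\Gamma(\frac12-\nu)(1-u^2)^{\nu-1/2}$ then gives the familiar profiles
\begin{equation}\label{eq:LO}
\chi_0^+\simeq\frac{\sqrt{1-u^2}}{2\pi v},\qquad\varepsilon^+\simeq-\frac{(1-u^2)^{3/2}}{24\pi v^3}.
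\end{equation}

Next we expand $X^+(2)=-\frac1\pi\int mX^+\de t/(t+2)$ in powers of $t=vx$. For $X_0^+$ the leading term is fixed by the $1/x$ tail of $\mathsf X_1$. For $X_\varepsilon^+$ we have $\int mX_\varepsilon^+\de t=0$ exactly, by the definition of $\mu^+$, and the leading term is fixed by the $1/x^2$ tail of $\mathsf X_2$. Hence
\begin{equation}
X_0^+(2)\simeq-\frac1{4\sqrt v},\qquad X_\varepsilon^+(2)\simeq-\frac1{16\,v^{3/2}} .
\end{equation}
The first value agrees with $A_{0,-2}$ in \cite{BBMPV}.

As $v\to0$, the constants in Section \ref{sec:conv} grow at most like a power of $1/v$ (Appendix \ref{app:gevrey}). So the terms of \eqref{eq:main} with $N\ge1$ or $n\ge2$ add up to $O(v^{-C}e^{-2(1-|u|)/v})$. Also $\mu-\mu^+$ and $\phi_0-\phi_0^+$ are $O(v^{-C}e^{-2/v})$. Using $G(2)=e/\sqrt{2\pi}$ we obtain, uniformly for $u$ in compact subsets of $(-1,1)$,
\begin{equation}\label{eq:NP}
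\chi_0-\chi_0^+\simeq-4i\sqrt{\frac2\pi}\;\frac{e^{-1/v}}{v^{3/2}}\cosh\frac uv,\qquad
\varepsilon-\varepsilon^+\simeq-i\sqrt{\frac2\pi}\;\frac{e^{-1/v}}{v^{5/2}}\cosh\frac uv .
\end{equation}
Even at $u=0$ the exponent is only half of the one in the conserved charges.

\subsection{Asymptotic analysis}

By Appendix \ref{app:gevrey}, the functions $v\chi_0^+$, $v^3\varepsilon^+$ and $v^2\phi_0^+$ keep their expansions on the larger sector $-\pi/2<\arg v<5\pi/2$. The scaled equations are invariant under complex conjugation. So for $v>0$ and real $u$ each of these functions satisfies $F(ve^{2\pi i})=\overline{F(v)}$. Cauchy's formula on a small disc slit along the positive axis then expresses the expansion coefficients as
\begin{equation}\label{eq:disp}
F_k=\frac1\pi\int_0^{v_0}\im F(v)\,\frac{\de v}{v^{k+1}}+O(v_0^{-k}).
\end{equation}

\paragraph{The density.} Since $\chi_0$ is real, \eqref{eq:NP} determines $\im\chi_0^+$. Writing $\chi_0\sim\sum_kd_k(u)v^{k-1}$, we get for fixed $|u|<1$ and $k\to\infty$
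\begin{equation}
d_k(u)=\Big(\frac2\pi\Big)^{3/2}\,\Gamma\big(k+\tfrac12\big)\Big[(1-u)^{-k-1/2}+(1+u)^{-k-1/2}\Big]\big(1+o(1)\big).
\end{equation}
The closest Borel singularity is thus at $s=1-|u|$.

\paragraph{The hole energy at fixed momentum.} Fix $p/\rho\in(0,2\pi)$ and define $u_0\in(-1,1)$ and $A$ by
\begin{equation}\label{eq:u0}
\frac p\rho=\pi-2\Big(\arcsin u_0+u_0\sqrt{1-u_0^2}\Big),\qquad A=2(1-|u_0|).
\end{equation}
\emph{Then $\cE$ has an asymptotic expansion $\sum_k\cE_kg^k$, with $\cE_0=(1-u_0^2)^{3/2}$, and as $k\to\infty$}
\begin{equation}\label{eq:largeE}
\cE_k=-\mathsf c\;\frac{\Gamma(k-\frac12)}{A^k}\,\big(1+o(1)\big),
\end{equation}
\emph{where $\mathsf c>0$ depends on $p/\rho$. For the soliton at rest, $p=\pi\rho$, one has $A=2$ and $\mathsf c=24\sqrt{2/\pi}\,e^{-2}$.}

To prove this we use Kirchhoff's formula $\pi\phi_0=b^2+b\ln(16b/e)+o(b)$, established by Hutson \cite{Hutson}. Since $v^2\phi_0$ has a power series expansion, it gives $\pi\phi_0=\frac1{4v^2}-\frac1v+O(1)$, that is
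\begin{equation}\label{eq:vg}
\frac1v=\frac2g+2+O(g).
\end{equation}
By \eqref{eq:LO}, at $v=0$ the momentum is given by \eqref{eq:u0} with $u$ in place of $u_0$, and $\cE=(1-u^2)^{3/2}$. Hence at $v=0$
\begin{equation}
\frac{\partial(p/\rho)}{\partial u}=-4\sqrt{1-u^2}\ne0,\qquad\frac{\partial\cE}{\partial(p/\rho)}=\frac{3u}4 .
\end{equation}
In particular $u_0$ is the leading order velocity $\de E/\de p$ in units of the sound velocity $2\sqrt\gamma\rho$.

The perturbative functions $g^+(v)$, $p^+(v,u)$ and $\cE^+(v,u)$ are holomorphic for $v$ in the larger sector and $u$ near $u_0$, and their expansions can be differentiated. The implicit function theorem therefore gives a function $\cE^+(g,p)$. It is holomorphic on a sector containing $0\le\arg g\le2\pi$, has a power series expansion there, and inherits the conjugation symmetry. So \eqref{eq:disp} applies to it, with $g$ in place of $v$.

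For real $g\to0$ the exact $u$ tends to $u_0$, because $p$ is monotonic in $\theta$. At the exact values of $v$ and $u$, \eqref{eq:hole} and \eqref{eq:NP} give
\begin{equation}
\cE-\cE^+\simeq24i\sqrt{2\pi v}\,e^{-1/v}\cosh\frac uv,\qquad\frac{p-p^+}\rho\simeq32i\sqrt{2\pi v}\,e^{-1/v}\sinh\frac uv ,
\end{equation}
up to the smaller errors listed before \eqref{eq:NP}. The difference $g-g^+$ is among those errors. A first order Taylor expansion of $\cE^+(g,p)$ now yields
\begin{equation}\label{eq:NPE}
\cE(g,p)-\cE^+(g,p)\simeq24i\sqrt{2\pi v}\;e^{-1/v}\Big[\cosh\frac uv-u\sinh\frac uv\Big].
\end{equation}
As $\cE$ is real, this determines $\im\cE^+$.

For $p=\pi\rho$ we have $u=0$ exactly, and \eqref{eq:vg} gives $\im\cE^+\simeq-24e^{-2}\sqrt{\pi g}\,e^{-2/g}$. Otherwise we write $u=u_0+u_1g+O(g^2)$, with $u_1$ real, and find
\begin{equation}
\im\cE^+\simeq-6A\sqrt{\pi g}\;e^{-A+2u_1\operatorname{sgn}u_0}\,e^{-A/g}.
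\end{equation}
Inserting these into \eqref{eq:disp} proves \eqref{eq:largeE}. For $u_0\neq0$ the constant is $\mathsf c=6\pi^{-1/2}A^{3/2}e^{-A+2u_1\operatorname{sgn}u_0}$.

\paragraph{Remarks.} The coefficient $u_1$ depends only on the first correction to the semicircle, which is known \cite{Popov,MR} and which we have not rederived. In our variables it reads $d_1=\frac{u}{2\pi\sqrt{1-u^2}}\ln\frac{1-u}{1+u}$. It gives $u_1=-u_0-\operatorname{artanh}u_0$, and hence
\begin{equation}
\mathsf c=\frac{12}{e^2}\sqrt{\frac2\pi}\;\frac{(1-|u_0|)^{5/2}}{1+|u_0|}\qquad(u_0\ne0).
\end{equation}
The value at $u_0=0$ is twice the limit of this expression, since the two exponentials in \eqref{eq:NPE} then contribute equally.

At small momentum $A\approx(3p/4\rho)^{2/3}$. The exponential $e^{-A/g}$ therefore stops being small at $p/\rho\sim\gamma^{3/4}$. This is the known scale at which the classical soliton description breaks down \cite{PM}.

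\section{Conclusions}\label{sec:concl}

We have obtained the trans-series of the Lieb--Liniger rapidity density at every point of the Fermi sea, and proved that it converges to the exact solution at every coupling. The trans-series of the conserved charges and of the capacitance are special cases of the same construction. Convergence at all couplings comes from the contraction property \eqref{eq:contraction}, which rests on the bound $|S_n|\le1/\pi$ and Hilbert's inequality.

The density contains exponentials that cannot be seen in its moments. They make the perturbative series of the hole energy diverge faster than that of the ground state, at a rate that depends on the momentum. The authors of \cite{BBMPV} asked whether dark solitons are related to the non-perturbative effects. For the holes we found an action proportional to the difference between the speed of sound and the speed of the soliton. We have not identified a saddle point that produces it.

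Our convergence statements are formulated in the running coupling, and at finite coupling the chemical potential enters as a quotient of two convergent series. In the coupling $g$ we have only analysed the perturbative series and its leading exponential correction. It would be natural to extend that analysis to all sectors, and to treat the particle branch of the spectrum.

\appendix
\section{Estimates for the perturbative basis}\label{app}

\subsection{Existence and analytic continuation}\label{app:exist}

\paragraph{Admissible rays.} We show that $|w(t)|<1$ for $t=t_1+it_2\neq0$ with $\pi/6\le\arg t\le\pi/2$. If $t_2\ge0.35$, which exceeds $\ln3/\pi$, then $|G|\ge1$ gives $|w|\le\frac12\coth\frac{\pi t_2}2<1$.

If $t_2\le0.35$, then $|t|/2\le t_2$. We use the second form in \eqref{eq:w}, the bound $|\cos\frac{\pi t}2|\le e^{\pi^2t_2^2/8}$ and the Taylor series of $\ln\Gamma(1\pm\frac t2)$:
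\begin{equation}
\begin{aligned}
\ln|w|&\le\frac{\pi^2t_2^2}8+\frac{2\zeta(3)}3\frac{t_2^3}{1-t_2^2}+t_1\Big(\ln\frac{|t|}2-1+\gamma_E\Big)-t_2\arg t\\
&\le0.55\,t_2-1.4\,t_1-t_2\arg t .
\end{aligned}
\end{equation}
This is negative, because either $\arg t\ge\pi/4$ or $t_1\ge t_2$.

Under the conditions of (a) we thus have $|m|<1$. Moreover $m\to1$ at the origin and $m\to0$ exponentially at infinity. Hence $\inf\re m>-1$, which proves (a).

\paragraph{Invertibility.} We have $\cC\,t^{-a}=\kappa^{-a}/\sin\pi a$. By the Mellin--Plancherel theorem, $\cC$ acts on $L_\delta$ as multiplication by $1/\sin\pi a$ on the line $\re a=\frac12-\delta$. On an admissible ray choose $\delta_0\in(0,\frac12)$ with $\sigma=\cos\pi\delta_0>-\inf\re m$. For $0<\delta\le\delta_0$ we have $\re\sin\pi a\ge\sigma$, so $J=2\sigma\cC-1$ is a contraction. Furthermore
\begin{equation}\label{eq:neumann}
1+\cC m=\Big(1+J\frac m{2\sigma+m}\Big)\frac{2\sigma+m}{2\sigma},\qquad\Big|\frac m{2\sigma+m}\Big|^2=\frac{|m|^2}{|m|^2+4\sigma(\sigma+\re m)} .
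\end{equation}
The last expression is bounded away from one. So the inverse is given by a Neumann series, which is the same for all $\delta\le\delta_0$ and is holomorphic in $b$. This defines $Z_k$.

\paragraph{The singular solution.} Consider the jump relation
\begin{equation}\label{eq:jump}
F(te^{i\pi})-F(te^{-i\pi})=2i\,m(t)F(t).
\end{equation}
By \eqref{eq:G} we have $G(te^{i\pi})-G(te^{-i\pi})=-2iwG$. Since $h$ is odd, $\Xr$ satisfies \eqref{eq:jump}. Taking singular parts, the jump of $P$ is $2i\check P$, where $\check P$ is the singular part of $mP$.

The function $-\cC\check P$ has the same jump, by the formula for $\cC\,t^{-a}$ and its derivatives in $a$. Both functions are finite sums of terms $t^{-k-1/2}\ln^it$, and such a sum has no jump only if it vanishes. Hence $P=-\cC\check P$, and the first equation in \eqref{eq:basis} becomes
\begin{equation}\label{eq:Zplus}
(1+\cC m)(X^+-P)=-\cC(mP-\check P).
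\end{equation}
Up to logarithms, $mP-\check P$ is $O(t^{1/2})$ at zero and $O(t^{-1/2})$ at infinity. It therefore lies in every $L_\delta$ with $0<\delta<\frac12$, and \eqref{eq:Zplus} has a unique solution.

\paragraph{Continuation.} The Cauchy integrals in \eqref{eq:basis} continue the solutions to $|\arg\kappa-\psi|<\pi$. On closed subsectors the Cauchy--Schwarz inequality gives $|\cC f(\kappa)|\le C\|f\|_{L_\delta}|\kappa|^{\delta-1/2}$. The decay of $m$ gives the bound $O(1/\kappa)$ at infinity.

On a neighbouring ray the continued functions lie in $P+L_{\delta'}$ and $L_{\delta'}$, respectively, for every $\delta'\in(0,\delta)$. By Cauchy's theorem they solve \eqref{eq:basis} on that ray, and by uniqueness they are its solutions. This proves (b). Using rays on both sides of $R_\psi$ extends the continuation slightly beyond $|\arg\kappa-\psi|=\pi$, which proves (c).

The Plemelj formula now shows that $X^+$ and $Z_k$ satisfy \eqref{eq:jump}. Combined with the jump of $G$, this gives $\cT[F](\kappa e^{i\pi})=\cT[F](\kappa)$ near $R_\psi$. So $\cT[F]$ is even and single valued in $0<|\kappa|<2$. Since $\cT[\Xr]=0$, property (c) gives $\cT[F]=O(|\kappa|^{\delta-1})$. The singularity at the origin is removable, which proves (d).

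\subsection{Gevrey estimates at small coupling}\label{app:gevrey}

Call a holomorphic function of $v$ on a sector, with values in a Banach space, \emph{Gevrey} if $\|\partial_v^iF\|\le C^{i+1}i!^2$ for all $i$ on closed subsectors. Taylor's formula then gives \eqref{eq:gevrey}. By Leibniz' rule, continuous bilinear maps preserve this property. An operator inverse preserves it too, provided that it is uniformly bounded: differentiate $FF^{-1}=1$ and use induction.

\paragraph{The kernels.} Fix $|\xi|<\pi/2$ and $\epsilon>0$. For $x\in R_\xi$ let
\begin{equation}
V=\{0<|v|<v_0,\ \epsilon<\xi+\arg v<2\pi-\epsilon\},\qquad V_x=V\cup\{|v|<\min(v_0,1/|x|)\}.
\end{equation}
Note that $\tau\eta=e^{-x/2}(4x)^{t/2}\cos\frac{\pi t}2\,\Gamma(1-\frac t2)$. For $v\in V_x$ and $t=vx$, the Stirling and reflection formulas bound both $1/\Gamma(1+\frac t2)$ and $\cos\frac{\pi t}2\,\Gamma(1-\frac t2)$ by $Ce^{C|t|}|t|^{-\re t/2}$. Thus $\eta$ and $\tau\eta$ are holomorphic on $V_x$, and
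\begin{equation}\label{eq:etabound}
|\eta|+|\tau\eta|\le C\exp\Big(-\tfrac12\re x+C|x|\,|v|\big(1+\big|\ln|v|\big|\big)\Big).
\end{equation}
For small $v_0$, both $m$ and $\tau\eta\cosh\frac{ux}2$ are therefore $O(e^{-2\alpha|x|})$ on $V_x$, for some $\alpha>0$. This is uniform for $u$ in a small complex neighbourhood of any compact subset of $(-1,1)$.

Every point of a closed subsector of $V$ is the centre of a disc of radius $1/(C(1+|x|))$ contained in $V_x$. For either kernel $F$, Cauchy's estimate gives
\begin{equation}\label{eq:kernel}
|\partial_v^iF|\le C^{i+1}\,i!\,(1+|x|)^ie^{-2\alpha|x|}\le C'^{\,i+1}\,i!^2\,e^{-\alpha|x|}.
\end{equation}
If $\xi+\arg v<\pi-\epsilon$, we may include factors $1/(vx+2n)$, each of which is $O(1/n)$ on the relevant set.

\paragraph{The solutions.} By \eqref{eq:etabound}, $m\to e^{-x}$ uniformly on the ray as $v\to0$, and $\inf\re e^{-x}>-1$ there. The same holds for nearby rays. So the ray is admissible, and \eqref{eq:neumann} bounds the inverse uniformly. Hence $(1+\cC m)^{-1}$ is Gevrey as an operator on $L_\delta(R_\xi)$.

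By \eqref{eq:scaled}, $v^{2j+3/2}P(vx)$ and $v^{2j+3/2}\check P(vx)$ are polynomials in $v$. For $|x|\le1$, the function $v^{2j+3/2}(mP-\check P)$ is holomorphic in the full disc $|v|<v_0$, and is $O(x^{1/2})$ up to logarithms. For $|x|\ge1$ we apply \eqref{eq:kernel} to $mP$. So the source in \eqref{eq:Zplus} is Gevrey in $L_\delta$ after multiplication by $v^{2j+3/2}$, and hence so is $X^+-P$. In the same way $Z_k-1/(t+2k)$ is Gevrey, since it solves the equation with source $-\cC(m/(t+2k))$.

\paragraph{The scalar elements.} The values at $2n$, $\cB$ and $\cD$ are explicit terms plus integrals of these solutions against kernels obeying \eqref{eq:kernel}, with at most an extra factor $x^{-1/2}$. Such kernels are Gevrey in the dual of $L_\delta$. The finite part integrals involving $P$ are holomorphic in $|v|<v_0$ over $|x|\le1$, and are covered by \eqref{eq:kernel} over $|x|\ge1$.

The Taylor coefficients of the even function $\cT$ are Cauchy integrals over a half circle $|x|=1$. There $1/\eta$ is holomorphic in $|v|<v_0$, and the solutions are given by their Cauchy integrals over $R_\xi$ or a slightly rotated ray. So these coefficients are Gevrey as well. Counting powers of $v$ gives \eqref{eq:table}.

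On the positive axis the same bounds show that $X^+(2n)=O(v^{-2j-1/2}/n)$. They also show that the elements built from $Z_k$ are bounded by their prefactors, uniformly in $k$. This is the uniformity used in Section \ref{sec:holes}.

Finally, by (b) the functions obtained from different $\xi$ agree on the overlaps. Letting $\xi$ range over $(-\pi/2,\pi/2)$ with $0<\psi<\pi$ covers $-\pi/2<\arg v<3\pi/2$. The elements $\cD[X^+]$, $\cB[X^+]$ and $\cT[X^+]$ contain no factor $1/(vx+2n)$. For them $0<\psi<2\pi$ is allowed, which covers $-\pi/2<\arg v<5\pi/2$.

\subsection{Extension to every positive coupling}\label{app:disc}

Put $z=1/v$ and $2b_a(z)=az-\ln(8ez)$. At fixed $u$ we have $b=b_1$ and $b\pm\theta=b_{1\pm u}$. Below, $a$ takes the three values $1$ and $1\pm u$.

Given a real point with $b>0$ and $|\theta|<b$, choose $z_1>4$ slightly smaller than its value of $z$, such that $b_a(z_1)>0$. Then $az_1>\ln(32e)>4.4$. Consider the half-plane
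\begin{equation}
\Pi=\{z:\ \re\,(e^{i\pi/3}(z-z_1))\ge0\}.
\end{equation}
It is convex, contains the given point in its interior, and $|z|\ge z_1/2$ on it. Therefore
\begin{equation}
2b_a(z)=2b_a(z_1)+(z-z_1)(a-\Delta),\qquad|\Delta|=\Big|\frac{\ln z-\ln z_1}{z-z_1}\Big|\le\frac2{z_1}<\frac a{2.2},
\end{equation}
so that $|\arg(a-\Delta)|<28^\circ$.

Write $\arg(z-z_1)=-60^\circ+\beta$ with $|\beta|\le90^\circ$, and choose $\psi=60^\circ-0.32\,\beta$. Then $31.2^\circ\le\psi\le88.8^\circ$, and
\begin{equation}
\big|\arg\big(e^{i\psi}(z-z_1)(a-\Delta)\big)\big|\le0.68\,|\beta|+28^\circ\le89.2^\circ .
\end{equation}
It follows that $\re(e^{i\psi}b_a(z))>0$ for all three values of $a$. By (a) the ray is admissible, and the integral \eqref{eq:D} converges on it.

For each $z$ the directions in $(\pi/6,\pi/2)$ with this property form an interval, and the property is open in $z$. By (b), all the scalar elements are therefore single valued and holomorphic in a neighbourhood of $\Pi$. For real $z$ they are the ones defined with $\psi=\pi/3$.

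For large $|z|$ in $\Pi$ we have $\xi=\psi+\arg z=0.68\,\beta+o(1)$. So the elements coincide with those of Appendix \ref{app:gevrey} and satisfy \eqref{eq:gevrey}. On the remaining compact part of $\Pi$ they are bounded and $|v|$ is bounded below. There \eqref{eq:gevrey} follows from $|F_k|\le C^{k+1}k!$ after enlarging $C$. Thus \eqref{eq:gevrey} holds in the whole disc $\re(e^{i\pi/3}/v)>z_1/2$, as claimed in Section \ref{sec:borel}.

\end{document}
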